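\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title[A Lefschetz theorem for arbitrary multivalued maps]{A Lefschetz fixed point theorem and its converse for arbitrary multivalued maps of finite spaces}
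\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lefschetz fixed point theorem to all multivalued maps of finite $T_0$ spaces and prove its converse. The resulting theory is the largest one which is compatible with composition, suspension, subdivision and the addition of an isolated point. We also show that the fixed point property for acyclic multivalued maps is not a homotopy invariant.
\end{abstract}

\maketitle

\section{Introduction}

The stationary states of a discrete-time dynamical system are the fixed points of the map which generates it. They can rarely be computed exactly, and topological methods are a standard way to prove that they exist. The best known of these is the Lefschetz fixed point theorem. It was extended by Eilenberg and Montgomery~\cite{EM} to upper semicontinuous multivalued maps with compact acyclic values on compact absolute neighborhood retracts.

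Multivalued maps are unavoidable when a system is studied with a computer or is known only through data. The phase space is then replaced by a finite collection of cells, which forms a finite $T_0$ space, and the generator by a map which records the cells that can be reached from a given one. This is the setting of the Conley theory developed in~\cite{BMW2}. Maps which are obtained from data need not be regular, and in particular their values often fail to be acyclic~\cite{HKMP}. One would therefore like to know how much regularity a Lefschetz theorem really requires.

Barmak, Mrozek and Wanner~\cite[Theorem~5.3]{BMW} proved such a theorem for maps $F:X\multimap X$ of a finite $T_0$ space which are strongly upper or strongly lower semicontinuous and have acyclic values. It extends the fixed point theorem of Baclawski and Bj\"orner~\cite{BB} for order-preserving maps. The most general result known to us is due to Chocano, Mor\'on and Ruiz del Portal~\cite[Theorems~B and~C]{CMR}. It covers compositions of Vietoris-like maps, which are the maps whose graph is acyclic over every chain of the domain. In~\cite{BMW} it is asked whether strong semicontinuity can be relaxed, and whether the fixed point property for the maps considered there is a homotopy invariant.

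In this paper we remove both the continuity and the acyclicity assumptions, and we determine how far the theorem can be extended. With every multivalued map $F:X\multimap Y$ we associate a vector space $\I(F)$ of induced homomorphisms $H_*(X)\to H_*(Y)$, which can be computed by linear algebra. If $Y=X$, then the Lefschetz number of each $h\in\I(F)$ is a sum of indices of the components of the fixed point set (Theorem~\ref{main}). This contains the Lefschetz theorems of~\cite{BMW,CMR}, and it yields explicit new criteria. On the face poset of a regular cell complex, for instance, ordinary upper semicontinuity is enough, provided that the open hull of the value at each $d$-cell has no reduced homology in the two degrees $d-1$ and~$d$.

For an arbitrary map the space $\I(F)$ may be zero, and the main part of the paper shows that nothing has been left out of it. If $F^\perp(y)=\{x : y\notin F(x)\}$, then
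\begin{displaymath}
  h\in\I(F)
  \quad\Leftrightarrow\quad
  L(gh)=0 \;\mbox{ for all }\; g\in\I(F^\perp)
\end{displaymath}
(Theorem~\ref{duality}). This duality gives a converse of the Lefschetz theorem on every connected finite space, with no subdivision: an endomorphism of the homology is induced by a fixed point free multivalued map if and only if its Lefschetz number vanishes. Combined with a realization argument from homotopy theory, it also proves that our theorem is optimal. In any Lefschetz theory over~$\Q$ which extends that of~\cite{BMW} and is compatible with composition, suspension, subdivision and the addition of an isolated point, the homomorphisms assigned to $F$ belong to~$\I(F)$ (Theorem~\ref{largest}). We then answer the question on homotopy invariance in the negative, and we show that the literal analogue of the Eilenberg--Montgomery theorem is false for finite spaces, even for continuous maps with contractible values.

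The idea of attaching a vector space of homomorphisms to a multivalued map by means of chain maps is due to O'Neill~\cite{ONe}, who treated upper semicontinuous maps of polyhedra. In that setting Siegberg and Skordev~\cite{SS} obtained a fixed point index by localizing traces of chain maps. What is new here is a carrier which makes sense for every relation between finite posets and is exactly self-dual, together with the converse and the optimality theorem which it makes possible.

We fix notation in Section~\ref{secbasics}. Induced homomorphisms are constructed in Section~\ref{sechom}, and the fixed point theorem is proved in Section~\ref{secfix}. Sections~\ref{secdual} and~\ref{secopt} contain the duality and the optimality theorems. The fixed point property is the subject of Section~\ref{secfpp}, and continuous maps are treated in Section~\ref{seccont}.

\section{Basics on finite spaces and multivalued maps}
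\label{secbasics}

By a finite space we mean a nonempty finite $T_0$ space. We regard it as a poset whose down-sets are the open sets, and we refer to~\cite{Bar} for background. Continuous maps are then the order-preserving ones, and two such maps $f\le g$ are homotopic. We write $U_A$ for the smallest open set containing $A\subseteq X$, and $\hU_x=U_x\smallsetminus\{x\}$.

The order complex $\K(X)$ consists of the nonempty chains of~$X$, and $|X|$ is its geometric realization. The face poset of a simplicial complex $K$ is denoted by~$\X(K)$, so that $|\X(K)|=|K|$. There is a natural weak homotopy equivalence $|X|\to X$~\cite{Mcc}, which we use to identify homology groups. We also need the following consequence of~\cite[Theorem~6]{Mcc}: a simplicial map of finite complexes is a homotopy equivalence if the preimage of every closed simplex is contractible.

Unless stated otherwise, chains and homology have coefficients in a fixed field~$\F$, and homomorphisms preserve degrees. The word \emph{acyclic} refers to integer coefficients, as in~\cite{BMW}. We write $C_*(X)$ for the simplicial chain complex of~$\K(X)$ and $\rC_*(X)$ for the augmented complex, in which the empty chain has degree~$-1$. Thus $\rH_{-1}(\emptyset)=\F$. The augmentation is denoted by~$\eps$, and it is zero in positive degrees. A chain map, or a homomorphism $H_*(X)\to H_*(Y)$, is \emph{normalized} if it preserves~$\eps$.

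The Lefschetz number of an endomorphism $h$ of a finite-dimensional graded vector space is $L(h)=\sum_n(-1)^n\tr(h_n)$. If $\langle c,\sigma\rangle$ denotes the coefficient of the simplex~$\sigma$ in~$c$, then the Hopf trace theorem for a chain map $\varphi:C_*(X)\to C_*(X)$ reads
\begin{equation}\label{hopf}
  L(\varphi_*)=L(\varphi)=\sum_{\sigma\in\K(X)}(-1)^{\dim\sigma}\langle\varphi\sigma,\sigma\rangle .
\end{equation}

A \emph{carrier} $\Phi$ between simplicial complexes assigns a possibly empty subcomplex $\Phi(\sigma)$ of the second to each simplex $\sigma$ of the first, in such a way that inclusions are preserved. A linear map of any degree between their chain complexes is \emph{carried} by~$\Phi$ if it sends each $\sigma$ into $C_*(\Phi(\sigma))$. The usual proof of the acyclic carrier theorem~\cite[Theorem~13.3]{Mun} gives the following.

\begin{lema}\label{carrier}
If $\rH_{d-1}(\Phi(\sigma))=0$ for all $d$ and all $d$-simplices~$\sigma$, then $\Phi$ carries a normalized chain map. If $\rH_{d}(\Phi(\sigma))=0$ for all $d$ and all $d$-simplices~$\sigma$, then any two such maps $\varphi,\psi$ are joined by a carried chain homotopy~$D$.
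\end{lema}
\begin{proof}
Proceed by induction on~$d$. Choose $\varphi\sigma$ to be a chain of $\Phi(\sigma)$ bounded by the reduced cycle $\varphi\partial\sigma$, and $D\sigma$ to be one bounded by the reduced cycle $\varphi\sigma-\psi\sigma-D\partial\sigma$.
\end{proof}

A multivalued map $F:X\multimap Y$ assigns a possibly empty subset $F(x)\subseteq Y$ to each $x\in X$. Composition is given by $GF(x)=\bigcup_{y\in F(x)}G(y)$, and a fixed point is a point $x\in F(x)$. We take the characterizations in~\cite[Lemmas~3.2 and~3.4]{BMW} as definitions. The map $F$ is \emph{strongly upper semicontinuous (susc)} if $x\le x'$ implies $F(x)\subseteq F(x')$. It is \emph{upper semicontinuous (usc)} if $x\le x'$ implies $F(x)\subseteq U_{F(x')}$, that is, if the map
\begin{displaymath}
  U_F:X\multimap Y, \qquad U_F(x)=U_{F(x)},
\end{displaymath}
is susc. Reversing the orders of both spaces gives the lower versions \emph{slsc} and \emph{lsc}. A multivalued map is \emph{continuous} if it is usc and lsc.

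\begin{lema}\label{hull}
If $F:X\multimap Y$ and $G:Y\multimap Z$ are usc, then $U_GU_F\subseteq U_{GF}$ and $GF$ is usc. A usc map $F:X\multimap X$ has a fixed point if and only if $U_F$ has one.
\end{lema}
\begin{proof}
If $y\le y'\in F(x)$, then $U_G(y)\subseteq U_G(y')\subseteq U_{GF}(x)$. This proves the inclusion, and for $x\le x'$ we get $GF(x)\subseteq U_GU_F(x')\subseteq U_{GF}(x')$.

A fixed point of $F$ is also one of~$U_F$. Conversely, let $x_0\le x_1\in F(x_0)$. Upper semicontinuity provides points $x_{n+1}\in F(x_n)$ with $x_n\le x_{n+1}$ for all~$n$. This sequence stabilizes at a fixed point of~$F$.
\end{proof}

\section{Homomorphisms induced by arbitrary multivalued maps}
\label{sechom}

Our first task is to attach a carrier to a map about which nothing is assumed.

\begin{defi}[Induced homomorphisms]\label{def:induced}
Let $F:X\multimap Y$ be a multivalued map of finite spaces. For $\sigma\in\K(X)$, let $\Phi_F(\sigma)$ consist of those $\tau\in\K(Y)$ for which there is an order-preserving map
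\begin{displaymath}
  u:\tau\to\sigma
  \quad\mbox{ with }\quad
  y\in F(u(y)) \;\mbox{ for all }\; y\in\tau .
\end{displaymath}
Then $\Phi_F$ is a carrier. A \emph{chain selector} of $F$ is a chain map $C_*(X)\to C_*(Y)$ carried by~$\Phi_F$. The homomorphisms $H_*(X)\to H_*(Y)$ which come from chain selectors are said to be \emph{induced} by~$F$. They form a vector space~$\I(F)$, and the subset of normalized ones is denoted by~$\I_1(F)$.
\end{defi}

The carrier does not change when the orders of both spaces are reversed. Hence every statement below about usc or susc maps has a counterpart for lsc or slsc maps.

\begin{lema}\label{basic}
Let $F,E:X\multimap Y$ and $G:Y\multimap Z$ be multivalued maps of finite spaces.
\begin{itemize}
\item[(a)] If $F\subseteq E$, then $\I(F)\subseteq\I(E)$.
\item[(b)] If $h\in\I(F)$ and $g\in\I(G)$, then $gh\in\I(GF)$.
\item[(c)] If $f:X\to Y$ is continuous and $f(x)\in F(x)$ for all $x$, then $f_*\in\I_1(F)$.
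\item[(d)] If $F$ is susc, then $\Phi_F(\sigma)=\K(F(\max\sigma))$.
\end{itemize}
\end{lema}
\begin{proof}
Part (a) is clear. If $\tau\in\Phi_F(\sigma)$ and $\rho\in\Phi_G(\tau)$, then composing the corresponding maps $\rho\to\tau\to\sigma$ shows that $\rho\in\Phi_{GF}(\sigma)$. This gives~(b). For (c), any right inverse $u$ of $f:\sigma\to f(\sigma)$ is order-preserving, and so $f(\sigma)\in\Phi_F(\sigma)$. In (d), one inclusion follows from $F(u(y))\subseteq F(\max\sigma)$, and the other one by taking $u$ constant.
\end{proof}

By (d), for susc maps we recover the carrier of~\cite[Section~5]{BMW}. In order to compare with~\cite{CMR}, let $\Gamma=\{(x,y):y\in F(x)\}\subseteq X\times Y$ be the graph of~$F$, let $p_1,p_2$ be its projections, and put $\Gamma_\sigma=p_1^{-1}(\sigma)$. The map $F$ is \emph{Vietoris-like} if $\Gamma_\sigma$ is acyclic for all $\sigma\in\K(X)$. In this case $(p_1)_*$ is an isomorphism, and one defines $F_*=(p_2)_*(p_1)_*^{-1}$~\cite[Section~2]{CMR}.

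\begin{prop}[Comparison with the graph]\label{graph}
For every multivalued map $F:X\multimap Y$ and every $\sigma\in\K(X)$, the projection $p_2$ induces a homotopy equivalence $\K(\Gamma_\sigma)\to\Phi_F(\sigma)$. If $F$ is Vietoris-like, then $\I_1(F)=\{F_*\}$.
\end{prop}
\begin{proof}
Suppose that a chain of $\Gamma_\sigma$ projects onto $\tau\subseteq Y$. Choosing an element $(u(y),y)$ of this chain for each $y\in\tau$ shows that $\tau\in\Phi_F(\sigma)$. Thus the simplicial map is well-defined. Now let $\tau\in\Phi_F(\sigma)$, with $u$ as in Definition~\ref{def:induced}. The preimage of the closed simplex $\tau$ is the order complex of $P=\Gamma\cap(\sigma\times\tau)$. In
\begin{displaymath}
  (x,y)\ge(\min\{x,u(y)\},y)\le(u(y),y)\le(u(\max\tau),\max\tau)
\end{displaymath}
each term is an order-preserving function of $(x,y)\in P$ with values in~$P$. Hence $P$ is contractible, and the first assertion follows.

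If $F$ is Vietoris-like, then by Lemma~\ref{carrier} the set $\I_1(F)$ has at most one element, and $\sigma\mapsto\K(\Gamma_\sigma)$ carries a normalized chain map $s:C_*(X)\to C_*(\Gamma)$. Both $(p_1)_\#s$ and the identity are carried by $\sigma\mapsto\K(\sigma)$, so $s_*=(p_1)_*^{-1}$. Therefore $(p_2)_\#s$ is a chain selector which induces~$F_*$.
\end{proof}

In particular, susc and slsc maps with acyclic values are Vietoris-like. For these, $F_*$ is the homomorphism of~\cite[Definition~4.2 and Proposition~4.7]{BMW}.

We show next that most of the homology of the values of a susc map is irrelevant. For $x\in X$ let
\begin{displaymath}
  \DD(x)=\{\,i\ge-1 \;:\; \rH_i(\hU_x)\ne0\,\}.
\end{displaymath}
In the face poset of a regular CW-complex, $\DD(x)=\{\dim x-1\}$.

\begin{prop}[Pointwise criterion]\label{pointwise}
Let $F:X\multimap Y$ be susc.
\begin{itemize}
\item[(a)] If $\rH_i(F(x))=0$ for all $x\in X$ and $i\in\DD(x)$, then $F$ has a normalized chain selector.
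\item[(b)] If $\rH_{i+1}(F(x))=0$ for all $x\in X$ and $i\in\DD(x)$, then any two normalized chain selectors are joined by a chain homotopy carried by~$\Phi_F$.
\end{itemize}
\end{prop}
\begin{proof}
We use augmented complexes and go through the points of $X$ in the order of a linear extension. The simplices with maximum $x$ are the cones $x\sigma$, where $\sigma$ is a possibly empty chain of~$\hU_x$. We orient them so that $\partial(x\sigma)=\sigma-x\partial\sigma$. Recall that over a field, a chain map which vanishes in homology is null-homotopic.

(a) Let $\varphi$ be the identity in degree~$-1$. When $x$ is reached, $\varphi$ is already defined on $\rC_*(\hU_x)$, and it maps this complex into $\rC_*(F(x))$. By hypothesis this restriction vanishes in homology. Hence it equals $\partial R+R\partial$ for some $R:\rC_*(\hU_x)\to\rC_{*+1}(F(x))$. Put $\varphi(x\sigma)=R\sigma$. Then $\partial\varphi(x\sigma)=\varphi\sigma-R\partial\sigma=\varphi\partial(x\sigma)$.

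(b) Let $\delta$ be the difference of the two selectors, which is zero in degree~$-1$. We construct a carried map $D$ with $\delta=\partial D+D\partial$, starting with $D=0$ in degree~$-1$. When $x$ is reached, define $\theta:\rC_*(\hU_x)\to\rC_{*+1}(F(x))$ by $\theta\sigma=\delta(x\sigma)-D\sigma$. Then
\begin{displaymath}
  \partial\theta\sigma=\delta\sigma-\delta(x\partial\sigma)-\partial D\sigma
  =D\partial\sigma-\delta(x\partial\sigma)=-\theta\partial\sigma .
\end{displaymath}
Thus $\theta$ is a chain map of degree one, and it vanishes in homology by hypothesis. Hence $\theta=\partial R-R\partial$ for some $R:\rC_*(\hU_x)\to\rC_{*+2}(F(x))$. With $D(x\sigma)=R\sigma$ we obtain $(\partial D+D\partial)(x\sigma)=\theta\sigma+D\sigma=\delta(x\sigma)$.
\end{proof}

\section{A fixed point theorem without regularity assumptions}
\label{secfix}

Let $F:X\multimap X$ be a multivalued map with a chain selector~$\varphi$, and let $X^F$ be the subspace of fixed points. The \emph{index} of a connected component $W$ of $X^F$ is
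\begin{displaymath}
  \ind(\varphi,W)=\sum_{\sigma\in\K(X),\;\sigma\cap W\ne\emptyset}(-1)^{\dim\sigma}\langle\varphi\sigma,\sigma\rangle .
\end{displaymath}

\begin{teo}[Lefschetz fixed point theorem]\label{main}
Let $X$ be a finite space and let $F:X\multimap X$ be an arbitrary multivalued map. Every chain selector $\varphi$ of $F$ satisfies
\begin{displaymath}
  L(\varphi_*)=\sum_W\ind(\varphi,W),
\end{displaymath}
where $W$ runs through the components of~$X^F$. Each index is invariant under chain homotopies carried by~$\Phi_F$. In particular, if $L(h)\ne0$ for some $h\in\I(F)$, then $F$ has a fixed point.
\end{teo}
\begin{proof}
An order-preserving self-map of a nonempty finite chain has a fixed point. Applying this to the map $u$ of Definition~\ref{def:induced}, we see that every $\sigma$ with $\sigma\in\Phi_F(\sigma)$ meets~$X^F$. Since its points are pairwise comparable, it meets exactly one component. This applies to every simplex which contributes to~\eqref{hopf}, and the formula follows.

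Let $D$ be a carried map of degree one. The diagonal entries of $\partial D+D\partial$ are sums of terms $\langle D\tau,\rho\rangle\langle\partial\rho,\tau\rangle$, where $\tau$ is a face of $\rho$ of codimension one. Each term occurs once in the entry of $\tau$ and once in that of~$\rho$. If it is nonzero, then $\rho\in\Phi_F(\tau)$, hence $\tau\in\Phi_F(\tau)$, and so $\tau$ and $\rho$ meet the same component of~$X^F$. The two occurrences therefore cancel in the index of this component.
\end{proof}

For $\F=\Q$, Proposition~\ref{graph} and Lemma~\ref{basic}(b) show that this contains \cite[Theorem~5.3]{BMW} and \cite[Theorems~B and~C]{CMR}. For a continuous single-valued map $f$ one has $\ind(f_\#,W)=\chi(W)$, and we recover the formula $L(f)=\chi(X^f)$ of~\cite{BB}. That formula fails for multivalued maps~\cite[Example~5.4]{BMW}, and the sum of indices takes its place.

\begin{coro}[Explicit criteria]\label{explicit}
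Let $F:X\multimap X$ satisfy one of the following conditions.
\begin{itemize}
\item[(a)] For all $d$ and all $d$-simplices $\sigma\in\K(X)$ we have $\rH_{d-1}(\Gamma_\sigma)=\rH_d(\Gamma_\sigma)=0$.
\item[(b)] $F$ is susc, and $\rH_i(F(x))=\rH_{i+1}(F(x))=0$ for all $x\in X$ and $i\in\DD(x)$.
\item[(c)] $F$ is usc, and $\rH_i(U_{F(x)})=\rH_{i+1}(U_{F(x)})=0$ for all $x\in X$ and $i\in\DD(x)$.
\end{itemize}
Then $\I_1(F)$, or $\I_1(U_F)$ in case~(c), has exactly one element. If its Lefschetz number is nonzero, then $F$ has a fixed point.
\end{coro}
\begin{proof}
The first assertion follows from Lemma~\ref{carrier} and Proposition~\ref{graph} in case~(a), and from Proposition~\ref{pointwise} in the other two cases. Now apply Theorem~\ref{main}, and in case~(c) also Lemma~\ref{hull}.
\end{proof}

Every finite space $X$ has a fixed point free susc map
\begin{displaymath}
  N_X:X\multimap X, \qquad N_X(x)=\{y\in X : y\not\ge x\},
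\end{displaymath}
which appears in~\cite[Example~6.1]{BMW}. It shows that the degrees in $\DD(x)$ cannot be ignored.

\begin{ej}
Let $X$ be the face poset of a $d$-simplex~$\Delta$. For a proper face~$\sigma$, the value $N_X(\sigma)$ is the face poset of a cone whose apex is any vertex outside~$\sigma$. The remaining value $N_X(\Delta)$ is the face poset of a $(d-1)$-sphere. Thus exactly one of the groups in Proposition~\ref{pointwise}(a) is nonzero. Since $X$ is contractible, every normalized endomorphism of $H_*(X)$ has Lefschetz number~$1$, and Theorem~\ref{main} gives $\I_1(N_X)=\emptyset$.
\end{ej}

The next example cannot be reduced to the earlier theorems by passing to a smaller map.

\begin{ej}
Let $\F=\Q$. Let $X$ and $Z$ be the face posets of the circle $\R/4\Z$ with vertices at the multiples of $1$ and of~$1/2$, respectively. Let $c:Z\to X$ send a cell to the smallest cell containing it, let $\pi:Z\to X$ be the double covering $t\mapsto2t$, and put $F=c\pi^{-1}$. Sending a simplex to half the sum of its two lifts defines a normalized chain selector of~$\pi^{-1}$. Hence some $h\in\I_1(F)$ acts on $H_1(X)$ by~$1/2$, and $L(h)=1/2$ detects a fixed point.

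There is no other element in~$\I_1(F)$. Indeed, let $G(x)$ be the set of cells in the image of the closed cell $x$ under $t\mapsto 2t$. Both $G$ and $GF$ are susc, their values are points or closed arcs, and $x\in GF(x)$ for all~$x$. By Lemma~\ref{basic} and Proposition~\ref{graph}, every element of $\I_1(F)$ is inverse to~$G_*$. Since compositions of Vietoris-like maps have integer Lefschetz numbers, $F$ contains no such composition.
\end{ej}

\section{Duality and the converse of the fixed point theorem}
\label{secdual}

The \emph{dual} of $F:X\multimap Y$ is the multivalued map
\begin{displaymath}
  F^\perp:Y\multimap X, \qquad F^\perp(y)=\{x\in X : y\notin F(x)\}.
\end{displaymath}
It is the largest map $G$ for which $GF$ has no fixed point. The following alternative is the reason for our choice of carrier.

\begin{lema}\label{alternative}
For all $\sigma\in\K(X)$ and $\tau\in\K(Y)$, exactly one of the relations $\tau\in\Phi_F(\sigma)$ and $\sigma\in\Phi_{F^\perp}(\tau)$ holds.
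\end{lema}
\begin{proof}
The first relation asks for an order-preserving $u:\tau\to\sigma$ with $y\in F(u(y))$ for all~$y$. The second asks for an order-preserving $v:\sigma\to\tau$ with $v(x)\notin F(x)$ for all~$x$. If both exist, then $uv$ has a fixed point~$x$, and $v(x)\in F(uv(x))=F(x)$ is a contradiction.

To construct one of them, start with $x=\min\sigma$ and $y=\min\tau$. If $y\in F(x)$, put $u(y)=x$ and replace $y$ by its successor in~$\tau$. Otherwise, put $v(x)=y$ and replace $x$ by its successor in~$\sigma$. Repeat this until the required successor does not exist. At that moment $u$ is defined on all of~$\tau$ or $v$ is defined on all of~$\sigma$. Both are order-preserving, because $x$ and $y$ never decrease.
\end{proof}

The passage from this lemma to homology is similar in spirit to the proof of combinatorial Alexander duality in~\cite{BT}.

\begin{teo}[Duality]\label{duality}
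Let $F:X\multimap Y$ be an arbitrary multivalued map of finite spaces. A homomorphism $h:H_*(X)\to H_*(Y)$ is induced by $F$ if and only if $L(gh)=0$ for every $g\in\I(F^\perp)$.
\end{teo}
\begin{proof}
Let $A_j$ be the space of linear maps $C_*(X)\to C_{*+j}(Y)$. With the differential $d\varphi=\partial\varphi-(-1)^j\varphi\partial$ these spaces form a chain complex~$A$ whose $0$-cycles are the chain maps. Since $\F$ is a field, $H_0(A)$ is the space of all homomorphisms $H_*(X)\to H_*(Y)$. The maps carried by $\Phi_F$ form a subcomplex~$A'$, and $\I(F)$ is the image of $H_0(A')\to H_0(A)$. Define $B'\subseteq B$ in the same way for $F^\perp:Y\multimap X$.

Consider the pairing $B_{-j}\times A_j\to\F$ given by $(\psi,\varphi)\mapsto L(\psi\varphi)$. If $\psi\in B_j$ and $\varphi\in A_{1-j}$, then
\begin{displaymath}
  (d\psi)\varphi+(-1)^j\psi(d\varphi)=\partial\psi\varphi+\psi\varphi\partial ,
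\end{displaymath}
and the right-hand side has Lefschetz number zero. Thus the two differentials are adjoint up to sign.

Let $e_{\sigma\tau}$ be the map which sends $\sigma$ to~$\tau$ and all other simplices to zero. For $\sigma\in\K(X)$ and $\tau\in\K(Y)$, the maps $e_{\sigma\tau}$ and $e_{\tau\sigma}$ form bases of $A$ and $B$ which are dual up to sign. The subcomplex $A'$ is spanned by the $e_{\sigma\tau}$ with $\tau\in\Phi_F(\sigma)$. By Lemma~\ref{alternative}, $B'$ is spanned by the $e_{\tau\sigma}$ with $\tau\notin\Phi_F(\sigma)$. Hence $B'$ is the annihilator of~$A'$, and we obtain a perfect pairing $H_0(B')\times H_0(A/A')\to\F$.

By exactness, $h$ lies in $\I(F)$ if and only if its image in $H_0(A/A')$ is zero, that is, if and only if it pairs trivially with every chain selector $\psi$ of~$F^\perp$. By~\eqref{hopf} the value of this pairing is $L(\psi_*h)$.
\end{proof}

\begin{teo}[Converse of the Lefschetz theorem]\label{converse}
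Let $X$ be a connected finite space. For an endomorphism $h$ of $H_*(X)$ the following are equivalent.
\begin{itemize}
\item[(a)] $L(h)=0$.
\item[(b)] $h$ is induced by the susc map $N_X$.
\item[(c)] $h$ is induced by some fixed point free multivalued map $X\multimap X$.
\end{itemize}
\end{teo}
\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{main}. For the remaining implication consider the susc map $U(x)=U_x$. It has contractible values and contains the identity, so $\I_1(U)=\{1\}$. Since $X$ is connected, any $g\in\I(U)$ acts on $H_0(X)$ by a scalar~$\lambda$. Then $g+(1-\lambda)1\in\I_1(U)$, and so $g=\lambda1$. As $N_X^\perp=U$, Theorem~\ref{duality} gives $\I(N_X)=\{h:L(h)=0\}$.
\end{proof}

Walker~\cite{Wal} characterized the contractible finite spaces by a fixed point property for multivalued maps. The following is a homological counterpart.

\begin{coro}
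A finite space $X$ satisfies $\rH_*(X;\F)=0$ if and only if every $F:X\multimap X$ with $\I_1(F)\ne\emptyset$ has a fixed point.
\end{coro}
\begin{proof}
If $\rH_*(X)=0$, then every normalized endomorphism has Lefschetz number~$1$. If $X$ is disconnected, then it has a continuous self-map without fixed points. In the remaining case $X$ is connected and $H_n(X)\ne0$ for some $n>0$. Then there is a normalized $h$ with $L(h)=0$, and Theorem~\ref{converse} applies.
\end{proof}

\section{Optimality}
\label{secopt}

A different construction might conceivably assign further homomorphisms to a multivalued map and still lead to a fixed point theorem. We now rule this out for all constructions which respect a few elementary operations. In this section $\F=\Q$.

Let $F:X\multimap Y$ be a multivalued map, and let $h:H_*(X)\to H_*(Y)$ be normalized.
\begin{itemize}
\item The space $X_+$ is obtained by adding an isolated point~$*$ to~$X$. We extend $F$ and $h$ by $F_+(*)=\{*\}$ and $h_+[*]=[*]$.
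\item The suspension $\Sigma X$ is obtained by adding two incomparable points $a,b$ below all points of~$X$. We put $\Sigma F(a)=\{a\}$, $\Sigma F(b)=\{b\}$, and $\Sigma F(x)=\{a,b\}\cup F(x)$ for $x\in X$. We let $\Sigma h$ be the normalized homomorphism which corresponds to $h$ under the suspension isomorphisms in reduced homology.
\item The subdivision of $X$ is $X'=\X(\K(X))$. We let $F'(\sigma)$ be the set of simplices of $\Phi_F(\sigma)$, and we let $h'$ correspond to $h$ under $|X'|=|X|$ and $|Y'|=|Y|$.
\end{itemize}
All three operations preserve the class of susc maps with acyclic values.

\begin{defi}[Lefschetz theory]
Consider either the class of all multivalued maps of finite spaces or the class of usc ones. A \emph{Lefschetz theory} on this class assigns to each of its members $F:X\multimap Y$ a possibly empty set $\TT(F)$ of normalized homomorphisms $H_*(X)\to H_*(Y)$, subject to the following conditions.
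\begin{itemize}
\item[(T1)] If $F$ is single-valued and continuous, or susc with acyclic values, then $F_*\in\TT(F)$.
\item[(T2)] If $h\in\TT(F)$ and $g\in\TT(G)$, and if $GF$ is defined, then $gh\in\TT(GF)$.
\item[(T3)] If $h\in\TT(F)$, then $h_+\in\TT(F_+)$ and $\Sigma h\in\TT(\Sigma F)$.
\item[(T4)] If $F:X\multimap X$ has no fixed point, then $L(h)=0$ for all $h\in\TT(F)$.
\end{itemize}
The theory is \emph{compatible with subdivision} if $h\in\TT(F)$ implies $h'\in\TT(F')$.
\end{defi}

By duality, a homomorphism outside $\I(F)$ is detected by a chain selector of~$F^\perp$. The difficulty is that (T1) says nothing about chain selectors, so we have to realize them by acyclic maps. This takes two lemmas.

\begin{lema}[Approximation]\label{approx}
Let $E:Y\multimap X$ be a multivalued map of finite spaces, and let $\gamma:|Y|\to|X|$ be a continuous map with $\gamma(|U_y|)\subseteq|E(y)|$ for all $y\in Y$. Then there are a finite space~$Z$, a susc map $G:Y\multimap Z$ with weakly contractible values, and a continuous map $q:Z\to X$ such that $qG\subseteq E$ and $q_*G_*=\gamma_*$.
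\end{lema}
\begin{proof}
Let $\lambda:K\to\K(X)$ be a simplicial approximation of~$\gamma$, where $K$ is a subdivision of~$\K(Y)$. Put $Z=\X(K)$ and $q(\rho)=\max\lambda(\rho)$, and let $G(y)$ be the set of simplices of $K$ contained in~$|U_y|$. Then $G$ is susc, and $|G(y)|=|U_y|$ is a cone. Every subcomplex which contains $\gamma(t)$ also contains~$\lambda(t)$, and therefore $qG\subseteq E$.

The subdivision operator $C_*(Y)\to C_*(Z)$ is a normalized chain selector of~$G$, so $G_*$ is the identity under $|Z|=|Y|$. The realizations of $q$ and $\lambda$ send each simplex $\rho$ of $K$ into the closed simplex $\lambda(\rho)$. Hence they are homotopic, and $q_*G_*=\gamma_*$.
\end{proof}

Fix an integer $m$ and let $B^m$ be the closed unit ball of~$\R^m$. For a finite simplicial complex $K$ put
\begin{displaymath}
  TK=(|K|\times B^m)/(|K|\times\partial B^m)=|K|_+\wedge S^m ,
\end{displaymath}
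which is a point if $K$ is empty. This is an $(m-1)$-connected CW-complex with a base point and one $(m+d)$-cell for each $d$-simplex of~$K$. Its reduced cellular chain complex is $C_*(K;\Z)$, shifted by~$m$. We will use the rational Hurewicz theorem in the following form~\cite{KK}: for an $(m-1)$-connected space and $m\le j\le 2m-2$, the kernel of the Hurewicz homomorphism $\pi_j\to H_j$ is a torsion group.

\begin{lema}[Stable realization]\label{realize}
Let $\Phi$ be a carrier between finite complexes $K$ and~$M$, let $\psi$ be a rational chain map carried by~$\Phi$, and let $m\ge\dim K+2$. Then there are an integer $k\ge1$ and a based cellular map $\alpha:TK\to TM$ which induces $k\psi$ on chains and satisfies $\alpha(T\tau)\subseteq T\Phi(\tau)$ for every closed simplex $\tau$ of~$K$.
\end{lema}
\begin{proof}
We construct $\alpha$ over the skeleta $K^{(d)}$, allowing $k$ to grow at each step. To begin, choose $k$ such that $k\psi$ is integral. For a vertex~$v$, map the sphere $Tv$ to the wedge of spheres $T(\Phi(v)^{(0)})$ with the degrees prescribed by~$k\psi(v)$.

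Suppose that $d\ge1$ and that $\alpha$ has been defined on $TK^{(d-1)}$. Let $\tau$ be a $d$-simplex and write $A=\Phi(\tau)$. Composing the attaching map of the cell of $\tau$ with $\alpha$ gives a class $a_\tau\in\pi_{m+d-1}(TA^{(d-1)})$. By the relative Hurewicz theorem,
\begin{displaymath}
  \pi_{m+d}(TA^{(d)},TA^{(d-1)})\cong C_d(A;\Z).
\end{displaymath}
Let $b_\tau\in\pi_{m+d-1}(TA^{(d-1)})$ be the boundary of the element which corresponds to~$k\psi(\tau)$. The Hurewicz images of $a_\tau$ and $b_\tau$ are the cycles $k\psi(\partial\tau)$ and $k\partial\psi(\tau)$, which agree. Since $m+d-1\le2m-2$, the class $a_\tau-b_\tau$ has finite order. Choose $r\ge1$ which annihilates these classes for all $d$-simplices~$\tau$.

Let $\rho:TK\to TK$ be the smash product of the identity of $|K|_+$ with a based self-map of $S^m$ of degree~$r$. It preserves $TK_0$ for every subcomplex~$K_0$, and it multiplies cellular chains by~$r$. It therefore acts by $r$ on $\pi_{m+d}(T\tau,T\partial\tau)\cong\Z$, and hence on the class of the attaching map, which is the boundary of a generator. Replacing $\alpha$ by $\alpha\rho$ and $k$ by~$rk$ thus multiplies both $a_\tau$ and $b_\tau$ by~$r$, and makes them equal. By the homotopy extension property, $k\psi(\tau)$ is now represented by a map of the $(m+d)$-ball into $TA^{(d)}$ whose restriction to the boundary is the attaching map followed by~$\alpha$. We use it to extend $\alpha$ over the cell of~$\tau$.
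\end{proof}

\begin{teo}[The largest Lefschetz theory]\label{largest}
\mbox{}
\begin{itemize}
\item[(a)] The assignment $F\mapsto\I_1(U_F)$ is a Lefschetz theory on the usc maps. Every Lefschetz theory $\TT$ on the usc maps satisfies $\TT(F)\subseteq\I_1(U_F)$.
\item[(b)] The assignment $F\mapsto\I_1(F)$ is a Lefschetz theory on all multivalued maps which is compatible with subdivision. Every such theory $\TT$ satisfies $\TT(F)\subseteq\I_1(F)$.
\end{itemize}
\end{teo}
\begin{proof}
\emph{Step 1. The two assignments are Lefschetz theories.} For $\I_1$, conditions (T1), (T2) and (T4) follow from Lemma~\ref{basic}, Proposition~\ref{graph} and Theorem~\ref{main}. A normalized chain selector $\varphi$ of $F$ extends to one of $F_+$ by $*\mapsto*$. It extends to one of $\Sigma F$ by $a\mapsto a$ and $a\sigma\mapsto a\varphi(\sigma)$, and likewise for~$b$. The suspension isomorphism is $z\mapsto az-bz$, so these extensions prove~(T3). The first assertion of (a) now follows from Lemma~\ref{hull} and the relations $F\subseteq U_F$, $U_{F_+}=(U_F)_+$ and $U_{\Sigma F}=\Sigma U_F$.

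Let $\sd$ be the barycentric subdivision operator and let $\mu$ be the chain map of $\max:X'\to X$, with the same notation for~$Y$. They induce inverse isomorphisms in homology. The map $F'$ is susc with open values, and its carrier sends a chain of $X'$ with maximum $\sigma$ to the subdivision of~$\Phi_F(\sigma)$. Therefore $\varphi\mapsto\sd\varphi\mu$ turns chain selectors of $F$ into chain selectors of~$F'$, and $\varphi\mapsto\mu\varphi\sd$ does the opposite. This shows that
\begin{equation}\label{subdiv}
  h\in\I_1(F)\quad\Leftrightarrow\quad h'\in\I_1(F'),
\end{equation}
and completes the proof of the first assertion of~(b).

\smallskip
\emph{Step 2. Construction of a test map.} Let $\TT$ be a Lefschetz theory on the usc maps, let $F:X\multimap Y$ be usc, and let $h\in\TT(F)$. The map $E=(U_F)^\perp$ is susc because $U_F$ has open values, and $E\subseteq F^\perp$. By Theorem~\ref{duality}, in order to prove (a) we have to show that $L(gh)=0$ for each $g\in\I(E)$. Fix $m\ge\dim\K(Y)+2$ and write $TX=T\K(X)$. Lemma~\ref{realize} provides $k\ge1$ and a based map $\alpha:TY\to TX$ which induces $kg$ and sends $TU_y$ into $TE(y)$ for every $y\in Y$.

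Put $P=\Sigma^m(X_+)$, $Q=\Sigma^m(Y_+)$, $\widetilde F=\Sigma^m(F_+)$ and $\widetilde h=\Sigma^m(h_+)$. By (T3) we have $\widetilde h\in\TT(\widetilde F)$. Let $S$ be the subspace of the $2m$ suspension points, and let $-s$ denote the point which was added together with $s\in S$. We identify $|S|$ with $\partial B^m$ in such a way that $s\mapsto-s$ induces the antipodal map. We have $\widetilde F(s)=U_s$ for $s\in S$ and $\widetilde F(x)=S\cup F_+(x)$ for $x\in X_+$. Hence, for $s\in S$ and $y\in Y$,
\begin{equation}\label{perp}
  \widetilde F^\perp(s)\supseteq U_{-s},\qquad
  \widetilde F^\perp(*)\supseteq S\cup X,\qquad
  \widetilde F^\perp(y)\supseteq S\cup\{*\}\cup E(y).
\end{equation}

The polyhedron $|P|$ is the join of $|X_+|$ and~$|S|$. We view it as the quotient of $|X_+|\times B^m$ in which $|X_+|\times\{v\}$ is collapsed to~$v$ for each $v\in\partial B^m$, and similarly for~$|Q|$. Points of these quotients, and of $TX$ and~$TY$, are written~$[t,v]$. Collapsing the ball $\{*\}\times B^m$ is a homotopy equivalence $c:|P|\to TX$. Define $\kappa:TX\to|P|$ by
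\begin{displaymath}
  \kappa[t,v]=
  \begin{cases}
    [t,2v] & \mbox{if } \|v\|\le1/2,\\
    [*,(2-2\|v\|)\,v/\|v\|] & \mbox{if } \|v\|\ge1/2.
  \end{cases}
\end{displaymath}
It sends the base point to $[*,0]$, and $c\kappa$ is homotopic to the identity. Choose $x_0\in X$ and define $\gamma:|Q|\to|P|$ by
\begin{displaymath}
  \gamma[t,v]=
  \begin{cases}
    \kappa\alpha[t,2v] & \mbox{if } t\in|Y| \mbox{ and } \|v\|\le1/2,\\
    [*,(1-2\|v\|)\,v/\|v\|] & \mbox{if } t\in|Y| \mbox{ and } \|v\|\ge1/2,\\
    [x_0,-v] & \mbox{if } t=*.
  \end{cases}
\end{displaymath}
The first two formulas give $[*,0]$ for $\|v\|=1/2$, and the last two give $-v\in|S|$ for $\|v\|=1$. Thus $\gamma$ is well-defined and continuous. It is the antipodal map on~$|S|$, and it sends $|S\cup\{*\}|$ into $|S\cup X|$. For $y\in Y$ it sends $|S\cup U_y|$ into $|S\cup\{*\}\cup E(y)|$.

By~\eqref{perp}, Lemma~\ref{approx} applies to $\gamma$ and~$\widetilde F^\perp$. Let $G$ and $q$ be the resulting maps. Then $qG\widetilde F$ has no fixed point, while $\gamma_*\widetilde h\in\TT(qG\widetilde F)$ by (T1) and~(T2). Now (T4) yields $L(\gamma_*\widetilde h)=0$.

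\smallskip
\emph{Step 3. Computation of the Lefschetz number.} We identify $\rH_{n+m}(P)$ with $H_n(X)$ by means of~$c_*$, and likewise for~$Q$. A cycle $z$ then corresponds to $(z-\eps(z)*)\times B^m$. Up to a sign which depends only on $n$ and~$m$, this is the $m$-fold suspension of the reduced cycle $z-\eps(z)*$. Since $h$ is normalized, $\widetilde h$ corresponds to~$h$.

The map $c\gamma$ factors through $|Q|/|S|=TY\vee S^m$. On $TY$ it is homotopic to~$\alpha$. On $S^m$ it is the map $v\mapsto[x_0,-v]$, which has degree $(-1)^m$ onto the sphere~$Tx_0$. Hence $\gamma_*$ corresponds to
\begin{displaymath}
  z\mapsto kg(z)-(-1)^m\eps(z)[x_0].
\end{displaymath}
The endomorphism $z\mapsto\eps(hz)[x_0]=\eps(z)[x_0]$ of $H_0(X)$ has trace~$1$. Since $P$ is connected, $H_0(P)$ contributes~$1$ to the Lefschetz number, and we obtain
\begin{displaymath}
  0=L(\gamma_*\widetilde h)=1+(-1)^m\bigl(kL(gh)-(-1)^m\bigr)=(-1)^mkL(gh).
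\end{displaymath}
This completes the proof of~(a).

\smallskip
\emph{Step 4. Arbitrary maps.} Let $\TT$ be as in (b) and let $h\in\TT(F)$. Then $h'\in\TT(F')$. The map $F'$ is susc and $U_{F'}=F'$. Applying (a) to the restriction of $\TT$ to the usc maps gives $h'\in\I_1(F')$, and~\eqref{subdiv} shows that $h\in\I_1(F)$.
\end{proof}

\section{The fixed point property for acyclic maps}
\label{secfpp}

A finite space $X$ has the \emph{MFPP} if all susc maps $X\multimap X$ with acyclic values have fixed points. Whether this property is a homotopy invariant was left open in~\cite[Section~6]{BMW}. We settle this by realizing, after one suspension, a chain map of the kind provided by Theorem~\ref{converse}. That suspension can destroy the fixed point property of a polyhedron is a classical phenomenon, see~\cite{Fad}. We start with a lemma based on the non-Hausdorff mapping cylinder, see~\cite{Bar}.

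\begin{lema}\label{cylinder}
Let $G:X\multimap Z$ be a multivalued map of finite spaces, and let $q:Z\to X$ be a continuous map such that $qG$ has no fixed point. Then there are a finite space $M\supseteq Z$ which is homotopy equivalent to $X$, and a fixed point free map $F:M\multimap M$ with the same values as~$G$. If $G$ is susc, usc or lsc, then so is~$F$.
\end{lema}
\begin{proof}
Let $M=Z\sqcup X$, with the given orders on $Z$ and~$X$ and with $z<x$ whenever $q(z)\le x$. The retraction $r:M\to X$ which extends $q$ is order-preserving and satisfies $r\ge1_M$, so it is a homotopy equivalence. The map $F=Gr$ inherits the semicontinuity properties of~$G$. A fixed point $z$ of $F$ would lie in~$Z$ and satisfy $z\in G(q(z))$. Then $q(z)$ would be a fixed point of~$qG$.
\end{proof}

\begin{lema}\label{suspmfpp}
If a finite space $A$ has the MFPP, then so does~$\Sigma A$.
\end{lema}
\begin{proof}
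Suppose that $F:\Sigma A\multimap\Sigma A$ is susc with acyclic values and has no fixed point. If $F(a)$ contained a point $x\ge a$, then $x\in F(x)$. Hence $F(a)=\{b\}$, and similarly $F(b)=\{a\}$. For $x\in A$ the value $F(x)$ is therefore the suspension of $F(x)\cap A$. Thus $x\mapsto F(x)\cap A$ is a fixed point free susc self-map of $A$ with acyclic values, which is a contradiction.
\end{proof}

\begin{prop}\label{twocomplex}
Let $K$ be a finite connected $2$-dimensional simplicial complex with $H_2(K;\Z)\ne0$, and assume that no point disconnects~$|K|$. Then some finite space which is homotopy equivalent to $X=\Sigma\X(K)$ does not have the MFPP.
\end{prop}
\begin{proof}
We use integer coefficients. Let $N(\sigma)$ be the subcomplex of those simplices of $K$ which do not contain~$\sigma$. It is a deformation retract of the complement of the barycenter of~$\sigma$, and hence it is nonempty and connected. A chain map $\varphi:C_*(K)\to C_*(K)$ is carried by $N$ if and only if all its diagonal entries vanish.

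Choose a $2$-cycle $z$ whose coefficients have greatest common divisor~$1$, and a $2$-cochain $\omega$ with $\omega(z)=-1$. Let $\varphi$ send all vertices to one vertex, all edges to zero, and each triangle $\sigma$ to~$\omega(\sigma)z$. This is a normalized chain map with $L(\varphi)=0$. If $\tau$ is a face of $\sigma$ of codimension one and $D=e_{\tau\sigma}$, then $\partial D+D\partial$ has the same diagonal entry $\pm1$ at $\tau$ and at~$\sigma$, and zero at all other simplices. Take a spanning tree of the Hasse diagram of~$\X(K)$ and remove its leaves one at a time, each time adding a multiple of such a map to $\varphi$ so as to clear the entry of the leaf. The last entry vanishes as well, because $L(\varphi)$ is still zero. Thus $N$ carries a normalized chain map~$\varphi$.

For each vertex $v$ choose a vertex $f(v)$ of $N(v)$ and a $1$-chain $Dv$ of $N(v)$ with boundary $f(v)-\varphi(v)$, and let $D$ be zero in positive degrees. After adding $\partial D+D\partial$ we may assume that $\varphi(v)=f(v)$. For an edge $e=[v,w]$, the chain $\varphi(e)$ has boundary $f(w)-f(v)$. Since $N(e)$ is connected, it is the chain of an edge path in $N(e)$ from $f(v)$ to~$f(w)$. These paths define a map $f:|K^{(1)}|\to|K|$. For each triangle~$\sigma$, the loop $f|_{\partial\sigma}$ bounds the chain $\varphi(\sigma)$ in~$N(\sigma)$.

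We have $|X|=S^0*|K|$ with $S^0=\{a,b\}$. On $S^0*|K^{(1)}|$ let $\gamma$ be the join of the transposition of $S^0$ with~$f$. For a triangle~$\sigma$, its restriction to the $2$-sphere $S^0*\partial\sigma$ is null-homologous in the simply connected space $S^0*|N(\sigma)|$. By the Hurewicz theorem it extends to a map of the ball $S^0*\sigma$ into this space. We obtain $\gamma:|X|\to|X|$ with $\gamma(|U_x|)\subseteq|N_X(x)|$ for all $x\in X$. The result now follows from Lemmas~\ref{approx} and~\ref{cylinder}.
\end{proof}

\begin{teo}\label{mfpp}
The MFPP is not a homotopy invariant of finite spaces.
\end{teo}
\begin{proof}
Let $K$ be a triangulation of the standard complex of the presentation
\begin{displaymath}
  \langle x,y \mid x^3,\; xyx^{-1}yxy^{-1}x^{-1}y^{-1},\; x^{-1}y^{-4}x^{-1}y^2x^{-1}y^{-1}\rangle ,
\end{displaymath}
which is due to Sadofschi Costa~\cite{SC}. By \cite[Proposition~6.2 and Example~6.3]{BMW} the space $\X(K)$ has the MFPP, and by Lemma~\ref{suspmfpp} so does $\Sigma\X(K)$.

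On the other hand, $\chi(K)=2$ implies $H_2(K;\Z)\ne0$. The three closed $2$-cells cover the complex, each of them contains the $1$-cell of~$x$, and each stays connected when a point is removed. Hence no point disconnects~$|K|$, and Proposition~\ref{twocomplex} applies.
\end{proof}

The space $\X(K)$ in this proof also shows that the fixed point free map in Theorem~\ref{converse} cannot in general be chosen susc with acyclic values, even if $h$ is normalized.

\section{Continuous maps with acyclic values}
\label{seccont}

In Corollary~\ref{explicit}(c) the condition is imposed on the open hulls of the values. In view of~\cite{EM} one might expect that acyclicity of the values themselves would do. According to~\cite[Proposition~7.1]{BMW}, continuous maps with acyclic values admit no Lefschetz number which agrees with those of all their continuous selectors. This leaves room for a theorem in which several homomorphisms are attached to one map, or in which selectors are disregarded. Our last result excludes these possibilities too.

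\begin{teo}\label{noEM}
There is a weakly contractible finite space $M$ with a continuous multivalued map $F:M\multimap M$ which has contractible values and no fixed point.
\end{teo}
\begin{proof}
There exist weakly contractible finite spaces which are not contractible~\cite[Example~4.2.1]{Bar}. Let $A$ be the core of one of them~\cite{Sto}. Then $A$ is weakly contractible and has more than one point, and none of its points covers, or is covered by, exactly one point.

Let $W(a)$ be the set of points which are incomparable with~$a$. We check that $W$ is continuous with nonempty values; the existence of such a fixed point free map is due to Walker~\cite{Wal}. Let $a\le a'$ and $y\in W(a)$. If $y\notin W(a')$, then $y<a'$, and we can choose $w\ge y$ which is covered by~$a'$. Some other point $y'$ covers~$w$, and $y\le y'\in W(a')$. Thus $W$ is usc, and by symmetry it is lsc. Every $a$ covers or is covered by some point~$w$, and a second point in the same relation to $w$ belongs to~$W(a)$.

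On the weakly contractible space $X=A\times A$ define
\begin{displaymath}
  V(a_1,a_2)=(W(a_1)\times A)\cup(A\times W(a_2)).
\end{displaymath}
This map is continuous and fixed point free, and its values are connected. For each $x\in X$ we can therefore choose a zigzag poset $J_x=\{z_0<z_1>z_2<\cdots\}$ of finite length and a surjective order-preserving map $J_x\to V(x)$. Each $J_x$ is contractible. Let $Z$ be their disjoint union, and let $q:Z\to X$ be the union of these maps. We keep the order of each~$J_x$, and for $z\in J_x$ and $z'\in J_{x'}$ with $x\ne x'$ we put $z<z'$ if $x<x'$ and $q(z)\le q(z')$. This is a partial order for which $q$ is order-preserving.

Define $G:X\multimap Z$ by $G(x)=J_x$. If $x<x'$ and $z\in J_x$, then $q(z)$ lies below a point of $V(x')=q(J_{x'})$, and hence $z$ lies below a point of~$J_{x'}$. Thus $G$ is usc, and in the same way it is lsc. Since $qG=V$ has no fixed point, Lemma~\ref{cylinder} provides $M$ and~$F$.
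\end{proof}

The only normalized endomorphism of $H_*(M)$ has Lefschetz number~$1$. Consequently, no assignment of normalized homomorphisms to all continuous multivalued maps with acyclic values can satisfy the Lefschetz fixed point theorem.

\begin{thebibliography}{99}

\bibitem{BB} K. Baclawski and A. Bj\"orner. \textit{Fixed points in partially ordered sets}. Adv. Math. 31 (1979), 263--287.

\bibitem{Bar} J.A. Barmak. \textit{Algebraic topology of finite topological spaces and applications}. Lecture Notes in Mathematics 2032, Springer, 2011.

\bibitem{BMW} J.A. Barmak, M. Mrozek and T. Wanner. \textit{A Lefschetz fixed point theorem for multivalued maps of finite spaces}. Math. Z. 294 (2020), 1477--1497. arXiv:1808.08985.

\bibitem{BMW2} J.A. Barmak, M. Mrozek and T. Wanner. \textit{Conley index for multivalued maps on finite topological spaces}. arXiv:2310.03099.

\bibitem{BT} A. Bj\"orner and M. Tancer. \textit{Combinatorial Alexander duality -- a short and elementary proof}. Discrete Comput. Geom. 42 (2009), 586--593.

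\bibitem{CMR} P.J. Chocano, M.A. Mor\'on and F.R. Ruiz del Portal. \textit{Coincidence theorems for finite topological spaces}. arXiv:2010.12804.

\bibitem{EM} S. Eilenberg and D. Montgomery. \textit{Fixed point theorems for multi-valued transformations}. Amer. J. Math. 68 (1946), 214--222.

\bibitem{Fad} E. Fadell. \textit{Recent results in the fixed point theory of continuous maps}. Bull. Amer. Math. Soc. 76 (1970), 10--29.

\bibitem{HKMP} S. Harker, H. Kokubu, K. Mischaikow and P. Pilarczyk. \textit{Inducing a map on homology from a correspondence}. Proc. Amer. Math. Soc. 144 (2016), 1787--1801.

\bibitem{KK} S. Klaus and M. Kreck. \textit{A quick proof of the rational Hurewicz theorem and the computation of the rational homotopy groups of spheres}. Math. Proc. Cambridge Philos. Soc. 136 (2004), 617--623.

\bibitem{Mcc} M.C. McCord. \textit{Singular homology groups and homotopy groups of finite topological spaces}. Duke Math. J. 33 (1966), 465--474.

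\bibitem{Mun} J.R. Munkres. \textit{Elements of algebraic topology}. Addison-Wesley, 1984.

\bibitem{ONe} B. O'Neill. \textit{Induced homology homomorphisms for set-valued maps}. Pacific J. Math. 7 (1957), 1179--1184.

\bibitem{SC} I. Sadofschi Costa. \textit{Presentation complexes with the fixed point property}. Geom. Topol. 21 (2017), 1275--1283.

\bibitem{SS} H.W. Siegberg and G. Skordev. \textit{Fixed point index and chain approximations}. Pacific J. Math. 102 (1982), 455--486.

\bibitem{Sto} R.E. Stong. \textit{Finite topological spaces}. Trans. Amer. Math. Soc. 123 (1966), 325--340.

\bibitem{Wal} J.W. Walker. \textit{Isotone relations and the fixed point property for posets}. Discrete Math. 48 (1984), 275--288.

\end{thebibliography}

\end{document}
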